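\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\La}{\mathcal L}
\newcommand{\n}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\mathfrak c}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\Dirac}{\boldsymbol\delta}
\DeclareMathOperator{\diam}{diam}
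\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{The Ising magnetisation field from the Gaussian free field:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alcalde L\'opez, Heeney and Lis showed that one Gaussian free field and a sequence of fair coins determine two independent Ising magnetisation fields with $+$ boundary conditions, and two with free boundary conditions. Each field is a signed sum of measures on two-valued sets. We give a short proof of this theorem. Conditioning on the random current clusters that meet a fine grid expresses each measure as a limit of explicit densities, given by a power of the conformal radius. One bound on the spin two-point function then does the work of the FKG, RSW and incipient infinite cluster arguments of the original proof. The sums converge in $H^s_{\rm loc}$ for every $s<-1/8$.
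\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{Gaussian free field} (GFF) is the scaling limit of many planar height functions. The \emph{Ising magnetisation field} (IMF) is the scaling limit of the spins of the critical Ising model \cite{CGN,CHI}. Alcalde L\'opez, Heeney and Lis \cite{AHL} discovered that the second can be built from the first: certain two-valued sets of the GFF carry natural measures, and adding these measures with random signs produces the IMF.

The corresponding identity on the lattice is elementary, and the scaling limit of the sets involved is known from the work of Duminil-Copin, Lis and Qian \cite{DLQ1,DLQ2}. The difficulty is to show that the limit of the area measure of a cluster is determined by the limit of the cluster. This occupies Sections~3 and~4 of \cite{AHL}. Here we prove it by a conditional variance computation, and deduce the full theorem.

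\subsection{Main results}\label{sec:main}

Let $D$ be a Jordan domain. Let $P_\de$ be closed Jordan polygons made of squares of $\de\Z^2$ which approximate $D$ as in \cite{DLQ1}, so that $\partial P_\de\to\partial D$ uniformly up to parametrisation. Spins live on the lattice squares, which we call \emph{sites} and identify with their centres. The critical Ising model gives $\sigma$ the weight
\[
\exp\Big(\beta_c\sum_{xy}\sigma_x\sigma_y\Big),\qquad \beta_c=\tfrac12\log(1+\sqrt2).
\]
For free boundary conditions the sum is over neighbouring sites of $P_\de$. For $+$ boundary conditions it also includes their neighbours outside $P_\de$, whose spins are $+1$. The IMF is the limit in law of the random distributions
\[
\Phi_\de=\de^{15/8}\sum_{x\in P_\de}\sigma_x\Dirac_x .
\]

\paragraph{The clusters.}
Let $h$ be a GFF in $D$ with zero boundary conditions and height gap $2\lambda$. For $a,b>0$ with $a+b\ge2\lambda$, the two-valued set $\A_{-a,b}(h)$ of \cite{ASW,AS} is a closed subset of $\overline D$ containing $\partial D$. Its complement in $D$ is the union of the interiors $O(\ell)$ of a family $\La_{-a,b}(h)$ of Jordan loops, each labelled $-a$ or $b$. The set and the labels are measurable functions of $h$. In $O(\ell)$ the field is the sum of the label and a zero-boundary GFF $h^\ell$.

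The family $\La_{-2\lambda,2\lambda}(h)$ is a $\CLE_4$ \cite{ASW,SW}. Its loops avoid each other and $\partial D$, only finitely many exceed any given diameter, and their union is dense in $\A_{-2\lambda,2\lambda}(h)$.

Following \cite{AHL}, we define loops $\ell$ with signs $\tau_\ell$ by iteration.
\begin{itemize}
\item For $+$ boundary conditions, start from $\ell=\partial D$, with $h^\ell=h$ and $\tau_\ell=1$.
\item For free boundary conditions, start from all $\ell\in\La_{-\sqrt2\lambda,\sqrt2\lambda}(h)$, with $\tau_\ell=\mp1$ when the label is $\pm\sqrt2\lambda$.
\item Attach to each $\ell$ the \emph{cluster} $\A_{-2\lambda,2\lambda}(h^\ell)$. If $\gamma\in\La_{-2\lambda,2\lambda}(h^\ell)$ has label $\pm2\lambda$, add every $\ell'\in\La_{-2\lambda,(2\sqrt2-2)\lambda}(\pm h^\gamma)$ to the collection. Set $\tau_{\ell'}=\tau_\ell$ if $\ell'$ has label $-2\lambda$, and $\tau_{\ell'}=-\tau_\ell$ otherwise.
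\end{itemize}
List the clusters as $(\C_k)$ by decreasing diameter, breaking ties measurably. Write $\ell_k$ and $\tau_k$ for the corresponding loops and signs, and call the loops $\gamma$ above the \emph{inner loops} of the cluster. The index starts at $0$ for $+$ boundary conditions and at $1$ for free boundary conditions.

\paragraph{The measures.}
Let $\G_n$ be the union of the lines of the square grid of mesh $2^{-n}$ through a deterministic point $z_0$. We choose $z_0$ so that, almost surely, for all $n$ and all inner loops $\gamma$ of both constructions,
\begin{equation}\label{eq:generic}
\overline{O(\gamma)}\cap\G_n\ne\emptyset\quad\Longrightarrow\quad O(\gamma)\cap\G_n\neq\emptyset .
\end{equation}
This excludes only countably many values of each coordinate of $z_0$. Indeed, the extreme real and imaginary parts of the loops form a countable family of random variables, and it suffices that the grid lines avoid their atoms.

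For a cluster $\C$, let $U_n(\C)$ be the open set left after removing from the plane the grid $\G_n$ and the closure of each component of $\CC\setminus\C$ that meets $\G_n$. The removed set is connected and unbounded, so the components of $U_n(\C)$ are simply connected. Define
\begin{equation}\label{eq:nu}
\nu_n(\C)(dx)=\cc\,\one_{\{x\in U_n(\C)\}}\,\CR(x,U_n(\C))^{-1/8}\,dx .
\end{equation}
Here $\CR(x,U)$ is the conformal radius at $x$ of the component of $U$ containing $x$, and $\cc$ is the constant of Theorem~\ref{thm:CHI} below.

\begin{theorem}[IMFs from a GFF and coin tosses]\label{thm:main}
Consider either boundary condition. Let $(\xi_k)_{k\ge1}$ be independent fair signs, independent of $h$, and put $\xi_0=1$.
\begin{enumerate}
\item[(i)] Almost surely, for each $k$, the measures $\nu_n(\C_k)$ converge vaguely in $D$ to a Radon measure $\mu_k$, whose closed support is $\C_k$.
\item[(ii)] Almost surely, the series
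\[
\Phi=\sum_k\xi_k\mu_k,\qquad\tilde\Phi=\sum_k\xi_k\tau_k\mu_k
\]
converge in $H^s_{\rm loc}(D)$ for every $s<-1/8$.
\item[(iii)] The fields $\Phi$ and $\tilde\Phi$ are independent IMFs with the chosen boundary condition.
\end{enumerate}
\end{theorem}

By (i), each measure is a measurable function of its support. The supports and the signs $\tau_k$ are measurable functions of $h$. Applying the theorem to both boundary conditions, with the same $h$ and with two subsequences of one sequence of coins, therefore gives Theorems~1.1 and~1.2 of \cite{AHL} in full. There the convergence in (ii) is stated for $s<-1$.

\begin{remark}
We obtain the $\mu_k$ as limits of the discrete area measures, so they are the measures of \cite{AHL}. That paper also gives a box-counting formula for them and identifies them with the measure of \cite{MS}; see \cite[Theorem 1.6]{AHL}. We neither use nor reprove that further result.
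\end{remark}

\subsection{Further discussion and context}

Writing the IMF as a signed sum of area measures was proposed by Camia and Newman \cite{CN} for FK clusters, and carried out in \cite{CGN,CCK}. These works prove measurability by adapting the box-counting method of Garban, Pete and Schramm \cite{GPS}. The proof in \cite{AHL} belongs to the same family. Its percolation model is not known to be positively associated, so it needs FKG inequalities for signed clusters, crossing estimates, and a construction of the incipient infinite cluster. Aru and Lupu \cite{AL} conjectured the representation independently and computed its two-point function in the continuum.

The work closest to ours in method is that of Cahen, Garban and Sep\'ulveda \cite{CGS}, who reconstruct the IMF from the nested $\CLE_3$. They condition on the spin interfaces that meet a fine grid, express the conditional mean of the field through conformal radii, and show that the remainder is small in $L^2$. We use the same plan, for random currents and for one cluster at a time. In \cite{CGS} the conditional mean is signed, its oscillations near the grid must be controlled, and the remainder is estimated with the GHS inequality. Our conditional means are positive measures. This lets us treat the neighbourhood of the explored set by Frostman's energy method.

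Lemma~\ref{lem:ES} is the discrete coupling of \cite{AHL}, where earlier forms are traced to \cite{Lis} and to the thesis of Hejn\'y. We include its proof, following their switching argument. The two-point bound of Lemma~\ref{lem:two} is standard (see e.g.\ \cite{FM}), and its use to discard small clusters comes from \cite{CN,CGN}.

\subsection{About the proof}

We rely on two convergence theorems, both of which are also inputs of \cite{AHL}.

A \emph{sourceless current} on a finite plane graph $\Gamma$ assigns a non-negative integer $\n_e$ to each edge, with an even sum at each vertex. It is sampled with weight $\prod_e\beta_c^{\n_e}/\n_e!$. The \emph{double random current} $\n$ is the sum of two independent samples. Its \emph{clusters} are the components of the graph formed by all vertices and the edges with $\n_e>0$. Two faces of $\Gamma$ lie in the same \emph{hole} if a dual path joins them crossing only edges with $\n_e=0$. Equivalently, no cycle in a cluster separates them.

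For $+$ boundary conditions, $\Gamma$ is the part of the lattice contained in $P_\de$. For free boundary conditions, it is the same graph with $\partial P_\de$ contracted to a vertex. These are, respectively, the free and the wired current of \cite{DLQ1}. The faces of $\Gamma$ are the sites of $P_\de$, together with the outer face in the $+$ case.

A hole is bounded by an \emph{outer loop}, which runs along the cluster surrounding it, and by \emph{inner loops}, which are the outer boundaries of the clusters it directly surrounds. In the $+$ case, the outer loop of the hole $F^\de_0$ containing the outer face is $\partial P_\de$. Let $\tau^\de$ be the $\pm1$-valued function on faces that changes sign exactly across the edges where $\n$ is odd. It is constant on holes. Its global sign is fixed by $\tau^\de(F_0^\de)=1$ in the $+$ case, and by a fair coin in the free case.

\begin{theorem}[Scaling limit of the currents {\cite[Theorems 1.1, 1.2, 6.2, 6.4]{DLQ1}, \cite{DLQ2}}]\label{thm:DLQ}
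Along any sequence $\de\to0$, one can couple the pairs $(\n,\tau^\de)$ with $h$, and enumerate the holes as $(F_k^\de)$, so that almost surely the following hold.
\begin{enumerate}
\item[(a)] For each $k$, the outer loop of $F^\de_k$ converges to $\ell_k$, its inner loops converge to the inner loops of $\C_k$, and $\tau^\de(F_k^\de)=\tau_k$ for small $\de$.
\item[(b)] $\lim_{N\to\infty}\limsup_{\de\to0}\sup_{k>N}\diam F_k^\de=0$.
\end{enumerate}
\end{theorem}

This is the Skorokhod representation of the convergence in law proved there. Loops converge uniformly up to parametrisation. For a family of loops this means that, for each $\rho>0$ and small $\de$, there is a partial matching that covers all loops of diameter above $\rho$ and moves loops by less than $\rho$.

\begin{remark}
We define holes through dual paths, as in \cite{DLQ2,AHL}. The introduction of \cite{DLQ1} draws the loops around vertex sets, which disregards closed edges with both ends in one cluster; compare the four-arm estimate \cite[Theorem 1.4]{DLQ2}. We quote Theorem~\ref{thm:DLQ} with the reading used in \cite[Section 5.1]{AHL}, and reprove no part of it.
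\end{remark}

For a finite set $\Lambda$ of sites, write $\langle\cdot\rangle^+_\Lambda$ for the Ising model with all spins outside $\Lambda$ equal to $+1$, and set $m_\Lambda(x)=\langle\sigma_x\rangle^+_\Lambda$. Call a domain \emph{rectilinear} if its boundary consists of finitely many horizontal and vertical segments.

\begin{theorem}[One-point function {\cite[Theorem 1.2]{CHI}}]\label{thm:CHI}
There is $\cc>0$ with the following property. Let $W$ be a bounded, simply connected, rectilinear domain. Let $W_\de$ be the set of sites of the domain obtained by moving each side to a nearest lattice line. Then $\de^{-1/8}m_{W_\de}(x)\to\cc\,\CR(x,W)^{-1/8}$ uniformly on compact subsets of $W$.
\end{theorem}

We also use Griffiths' inequalities \cite{FV}: fixing spins to $+1$ increases correlations, and $\langle\sigma_x\sigma_y\rangle\ge\langle\sigma_x\rangle\langle\sigma_y\rangle$. Finally, we use that
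\begin{equation}\label{eq:dim}
\text{each loop in Section~\ref{sec:main} meets $D$ in a set of Hausdorff dimension at most $3/2$.}
\end{equation}
Indeed, inside the domain where it is sampled, such a loop lies in a countable union of level lines \cite{ASW}. These are locally $\mathrm{SLE}_4$ curves, whose dimension is at most $3/2$ \cite{RS}. The rest of the loop lies on an earlier loop or on $\partial D$.

\paragraph{Outline.}
Section~\ref{sec:discrete} gives the discrete coupling and the two-point bound. Section~\ref{sec:measures} proves that the area measures converge to the measures in Theorem~\ref{thm:main}(i). Section~\ref{sec:final} sums over the clusters. Throughout, $C$ denotes a constant that may depend on $D$, on a compact set $K\subset D$ and on a test function, but not on $\de$ or $n$.

\section{The discrete coupling}\label{sec:discrete}

\subsection{Coin tosses on holes}

\begin{lemma}[Edwards--Sokal property]\label{lem:ES}
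Let $\n$ be the double random current on a finite plane graph with a marked face. Let $\tau$ change sign across the odd edges of $\n$ and equal $+1$ on the marked face. Let $\sigma$ equal $+1$ on the hole of the marked face and an independent fair sign on each other hole. Then $\sigma$ and $\sigma\tau$ are independent critical Ising models on the faces, with spin $+1$ on the marked face.
\end{lemma}

\begin{proof}
Write $\n=\n_1+\n_2$. Summing the weights over all values of a given parity shows that the odd edges of $\n_i$ form an even subgraph $\eta_i$ with weight $(\tanh\beta_c)^{|\eta_i|}=e^{-2\beta_c|\eta_i|}$. So $\eta_1$ and $\eta_2$ are the domain walls of independent Ising models $\sigma^1$ and $\sigma^2$, and $\tau=\sigma^1\sigma^2$.

Given $\n$, the sourceless current $\n_1\le\n$ has weight $\prod_e\binom{\n_e}{(\n_1)_e}$. When $\n_e>0$, the even and the odd binomial coefficients have the same sum. Hence $\eta_1$ is uniform among the even subgraphs of $\{e:\n_e>0\}$. These are exactly the domain walls of the configurations that are constant on holes. Thus $(\n,\sigma^1)$ has the law of $(\n,\sigma)$.
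\end{proof}

For free boundary conditions, mark any face and multiply $\sigma$ and $\tau$ by independent fair signs. Then every hole carries a fair sign, and $\sigma,\sigma\tau$ are independent free Ising models. In all cases, averaging over the signs gives
\begin{equation}\label{eq:corr}
\P(x,y\text{ lie in the same hole})=\langle\sigma_x\sigma_y\rangle .
\end{equation}
Likewise, when the marked face has spin $+1$, its hole contains $x$ with probability $\langle\sigma_x\rangle$.

\subsection{A second moment bound}

The \emph{area measure} of a hole $F$ is $\mu_F=\de^{15/8}\sum_{x\in F}\Dirac_x$, the sum being over sites. Put $\Pi_\de=\sum_F\mu_F\otimes\mu_F$.

\begin{lemma}\label{lem:two}
Consider an Ising model, with $+$ or free boundary conditions, on a set containing all sites within distance $d$ of $x$ or $y$. With an absolute constant $C$,
\begin{equation}\label{eq:two}
\langle\sigma_x\sigma_y\rangle\le C\de^{1/4}\big(\de+\min(|x-y|,d)\big)^{-1/4}.
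\end{equation}
Consequently, for compact $K\subset D$, small $\de$ and $r\ge\de$,
\begin{align}
\E\,\Pi_\de\{(x,y)\}&\le C\de^4(|x-y|+\de)^{-1/4}\qquad\text{for sites }x,y\in K,\label{eq:pt}\\
\E\,\Pi_\de\{(x,y)\in K^2:|x-y|\le r\}&\le Cr^{7/4},\label{eq:diag}\\
\E\iint_{K^2}(|x-y|+\de)^{-5/3}\,d\Pi_\de&\le C.\label{eq:energy}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $\min(|x-y|,d)\ge20\de$. Fix all spins to $+1$ outside two non-adjacent boxes centred at $x$ and $y$, of side comparable to $\min(|x-y|,d)$. This increases the correlation and makes the two spins independent. By Theorem~\ref{thm:CHI} for a square, the mean spin at the centre of a box of $N\times N$ sites is at most $CN^{-1/8}$. This proves \eqref{eq:two}, and \eqref{eq:pt} follows from \eqref{eq:corr}. Summing gives \eqref{eq:diag}, and also \eqref{eq:energy} because $\frac53+\frac14<2$.
\end{proof}

\section{Convergence of the area measures}\label{sec:measures}

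\subsection{Conditioning on a grid}\label{sec:grid}

Fix $n$, put $\eps=2^{-n}$, and take $\de\le\eps/4$. Move each line of $\G_n$ to a nearest lattice line. These lines divide the sites into \emph{cells} of diameter at most $2\eps$. The vertices of $\Gamma$ on these lines or on $\partial P_\de$ are called \emph{seeds}, and a cluster is \emph{explored} if it contains a seed. An unexplored cluster lies strictly inside a cell and surrounds no seed.

Let $S$ be the set of vertices of the explored clusters. Let $\n'$ equal $\n$ on these clusters and $0$ elsewhere, and let $\F=\sigma(S,\n')$. Both summands of $\n$ vanish on the edges between $S$ and its complement, so their weights and parity constraints factorise. Hence, \emph{given $\F$, the restriction $\n''$ of $\n$ to $\Gamma\setminus S$ is a double random current on that graph}. Its parts in different cells are conditionally independent.

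Let $\Lambda$ be the set of sites of $P_\de$ with no corner in $S$. Since $S$ is connected to $\partial P_\de$ in the lattice, the faces of $\Gamma\setminus S$ are the sites of $\Lambda$ and one unbounded face containing all the other sites. Let $H''$ be the hole of $\n''$ containing that face. By Lemma~\ref{lem:ES},
\begin{equation}\label{eq:cond}
\P(x\in H''\mid\F)=m_\Lambda(x).
\end{equation}

Every cycle lies in a single cluster. So two sites share a hole of $\n$ exactly when they share a hole of $\n'$ and a hole of $\n''$. For each hole $H$ of $\n'$, the set $F(H)=H\cap H''$ is therefore a hole of $\n$. It has the same outer loop as $H$, because the sites along that loop have a corner in $S$. Any other hole of $\n$ is surrounded by an unexplored cluster, and so lies in one cell. By \eqref{eq:cond},
\begin{equation}\label{eq:nuH}
\nu_H:=\E[\mu_{F(H)}\mid\F]=\de^{15/8}\sum_{x\in H}m_\Lambda(x)\,\Dirac_x .
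\end{equation}

\begin{lemma}[Main estimate]\label{lem:var}
Let $K\subset D$ be compact and let $f$ be a bounded function supported in $K$. With sums over the holes of $\n'$,
\begin{gather}
\E\sum_H\big(\mu_{F(H)}(f)-\nu_H(f)\big)^2\le C\eps^{7/4},\label{eq:var}\\
\E I_\de\le C,\qquad\text{where}\quad I_\de=\sum_H\iint_{K^2}(|x-y|+\de)^{-5/3}\,\nu_H(dx)\,\nu_H(dy).\label{eq:I}
\end{gather}
\end{lemma}

\begin{proof}
Given $\F$, the contributions of different cells $Q$ to $\mu_{F(H)}(f)$ are independent. Bound the variance of each by its second moment. The left side of \eqref{eq:var} is then at most
\[
\|f\|_\infty^2\,\E\sum_H\sum_Q\mu_{F(H)}(Q\cap K)^2\le\|f\|_\infty^2\,\E\,\Pi_\de\{(x,y)\in K^2:|x-y|\le2\eps\},
\]
and \eqref{eq:diag} applies. Next, for $x,y\in H$, Griffiths' inequality and \eqref{eq:corr} for $\n''$ give
\[
m_\Lambda(x)m_\Lambda(y)\le\langle\sigma_x\sigma_y\rangle^+_\Lambda=\P(x,y\text{ lie in the same hole of }\n\mid\F).
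\]
Thus $\sum_H\nu_H\otimes\nu_H\le\E[\Pi_\de\mid\F]$, and \eqref{eq:I} follows from \eqref{eq:energy}.
\end{proof}

\subsection{The limit of the conditional means}

From now on we work in the coupling of Theorem~\ref{thm:DLQ}. Fix $k$ and write $\mu^\de_k=\mu_{F_k^\de}$. On the event
\[
\Omega_n=\{\diam\C_k>3\cdot2^{-n}\},
\]
the hole $F_k^\de$ does not fit in a cell once $\de$ is small. It then equals $F(H)$ for a unique $H$, and we put $\nu^\de_{k,n}=\nu_H$. If there is no such $H$, we put $\nu^\de_{k,n}=0$. The enumeration of the holes need not be $\F$-measurable. This causes no difficulty, since Lemma~\ref{lem:var} bounds sums over all $H$.

\begin{prop}\label{prop:mean}
On $\Omega_n$, the measure $\nu_n(\C_k)$ is almost surely locally finite in $D$, and for $f\in C_c(D)$ we have $\nu^\de_{k,n}(f)\to\nu_n(\C_k)(f)$ in probability as $\de\to0$.
\end{prop}

\begin{proof}
Abbreviate $\nu^\de=\nu^\de_{k,n}$, $\nu=\nu_n(\C_k)$ and $U=U_n(\C_k)$. Let $O_0$ be the exterior of $\ell_k$, and let $O_1,O_2,\dots$ be those interiors of inner loops of $\C_k$ that meet $\G_n$. Their diameters tend to $0$, so the set
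\[
Z=\G_n\cup\bigcup_{i\ge0}\partial O_i
\]
is closed. Every point outside $Z$ lies in $U$ or in some $O_i$.

\medskip\noindent\textbf{Step 1. Geometry.}
We claim that, almost surely, for each compact set $L$ and all small enough $\de$:
\begin{enumerate}
\item[(1)] if $L\subset O_i$, then no site in $L$ belongs to $H$;
\item[(2)] if $L\subset U$, then every site in $L$ belongs to $H\cap\Lambda$.
\end{enumerate}
For $i=0$, claim (1) follows from the convergence of the outer loop. For $i\ge1$, the inner loop of $F_k^\de$ approximating $\partial O_i$ eventually surrounds both $L$ and a seed. Its cluster is thus explored, and $H$ lies outside it.

In (2), the set $L$ eventually lies inside the outer loop, at a distance bounded below from this loop and from the seeds. Suppose that a site in $L$ is not in $H\cap\Lambda$. Then it touches, or is surrounded by, an explored cluster inside the outer loop. So the closed region bounded by some inner loop of $F_k^\de$ contains a seed and comes within $\de$ of $L$.

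Suppose that this happens for arbitrarily small $\de$. These inner loops have diameters bounded below, so a subsequence converges to an inner loop $\gamma$ of $\C_k$. The set $\overline{O(\gamma)}$ meets both $L$ and $\G_n\cup\partial D$. As it avoids $\partial D$, condition \eqref{eq:generic} shows that $O(\gamma)$ is one of the $O_i$. This contradicts $L\subset U$.

\medskip\noindent\textbf{Step 2. The density.}
We show that, locally uniformly in each component $V$ of $U$,
\begin{equation}\label{eq:density}
\de^{-1/8}m_\Lambda(x)\longrightarrow\cc\,\CR(x,V)^{-1/8}.
\end{equation}
Exhaust $V$ by simply connected rectilinear domains $V_j$ with closures in $V$. By (2) and Griffiths' inequality, $m_\Lambda\le m_{(V_j)_\de}$ for small $\de$.

For the opposite bound, exhaust each $O_i$ by an increasing sequence of connected compact sets $L_{i,j}$ that meet $\G_n$ and are finite unions of squares of finer grids. The set $T_j=\G_n\cup\bigcup_{i\le j}L_{i,j}$ is connected. So the component $W_j$ of its complement containing $V$ is a bounded, simply connected, rectilinear domain.

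A connected component of $\Lambda$ lies in one cell and in one hole of $\n'$. By (1) and (2), for small $\de$, the component containing the sites of a given compact subset of $V$ is therefore contained in $(W_j)_\de$. Hence $m_\Lambda\ge m_{(W_j)_\de}$ on that subset.

The union of the $T_j$ is dense in $\CC\setminus U$, so the decreasing domains $W_j$ have kernel $V$. By Carath\'eodory's kernel theorem \cite{Pom}, both $\CR(\cdot,V_j)$ and $\CR(\cdot,W_j)$ converge to $\CR(\cdot,V)$ locally uniformly. Apply Theorem~\ref{thm:CHI} to $V_j$ and $W_j$, and then let $j\to\infty$. This gives \eqref{eq:density}.

By \eqref{eq:nuH}, (1), (2) and \eqref{eq:density}, almost surely
\begin{equation}\label{eq:offZ}
\nu^\de(g)\to\nu(g)\qquad\text{for all }g\in C_c(D\setminus Z).
\end{equation}

\medskip\noindent\textbf{Step 3. No mass accumulates on $Z$.}
Let $K\subset D$ be a compact neighbourhood of $\supp f$. We have $\nu(Z)=0$ and $\nu^\de(K)^2\le CI_\de$. Thus \eqref{eq:offZ}, \eqref{eq:I} and Fatou's lemma show that $\nu(\supp f)<\infty$ almost surely.

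Fix $\eta>0$. By \eqref{eq:dim}, the compact set $Z\cap K$ has dimension less than $5/3$. We can therefore cover it by finitely many open discs of radii $r_i$, with union $A$, such that
\[
\sum_ir_i^{5/3}\le\eta^2\qquad\text{and}\qquad\nu(A\cap\supp f)\le\eta .
\]
Partition $A\cap K$ into sets $A_i$, each contained in the corresponding disc. For $\de\le\min_ir_i$, the Cauchy--Schwarz inequality gives
\[
\nu^\de(A\cap K)\le\Big(\sum_ir_i^{5/3}\Big)^{1/2}\Big(\sum_ir_i^{-5/3}\nu^\de(A_i)^2\Big)^{1/2}\le C\eta\,I_\de^{1/2},
\]
because $|x-y|+\de\le3r_i$ for $x,y\in A_i$. Now take a continuous function $\chi$ with values in $[0,1]$, equal to $0$ near $Z\cap K$ and to $1$ outside $A$. Applying \eqref{eq:offZ} to $f\chi$ yields
\[
|\nu^\de(f)-\nu(f)|\le o(1)+C\eta\,(1+I_\de^{1/2}),
\]
where $C$ is deterministic and $o(1)\to0$ almost surely as $\de\to0$. Since $I_\de$ is tight by \eqref{eq:I} and $\eta$ is arbitrary, the proof is complete.
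\end{proof}

\subsection{Measurability of the limit}

\begin{prop}\label{prop:meas}
Almost surely, $\nu_n(\C_k)$ converges vaguely in $D$ to a Radon measure $\mu_k$. For every $f\in C_c(D)$, we have $\mu_k^\de(f)\to\mu_k(f)$ in probability.
\end{prop}

\begin{proof}
Compare $\mu^\de_k(f)$ with $\nu^\de_{k,n}(f)$ and with $\nu^\de_{k,n+1}(f)$ using \eqref{eq:var}, and let $\de\to0$. Proposition~\ref{prop:mean} and Fatou's lemma give
\[
\E\Big[\one_{\Omega_n}\big(\nu_{n+1}(\C_k)(f)-\nu_n(\C_k)(f)\big)^2\Big]\le C\,2^{-7n/4}.
\]
Almost surely $\Omega_n$ holds for all large $n$, so $\nu_n(\C_k)(f)$ converges almost surely. The measures are positive, so applying this to a countable dense family of test functions gives a vague limit $\mu_k$. Finally, for $t>0$, by \eqref{eq:var} and Proposition~\ref{prop:mean},
\[
\limsup_{\de\to0}\P\big(|\mu_k^\de(f)-\nu_n(\C_k)(f)|>t\big)\le\P(\Omega_n^c)+Ct^{-2}2^{-7n/4}.
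\]
Letting $n\to\infty$ proves the second claim.
\end{proof}

\subsection{The support}

\begin{prop}\label{prop:supp}
Almost surely, the closed support of $\mu_k$ is $\C_k$.
\end{prop}

\begin{proof}
Each component of $\CC\setminus\C_k$ meets $\G_n$ for large $n$, and then has zero $\nu_n(\C_k)$-measure. So $\supp\mu_k\subset\C_k$. As $\C_k\cap D$ is dense in $\C_k$, it remains to fix an open disc $B$ with $\overline B\subset D$ and to show that the event
\[
\mathcal N=\{\C_k\cap B\neq\emptyset,\ \mu_k(\overline B)=0\}
\]
has probability zero. We do this by finding many independent chances to place mass in $B$.

\medskip\noindent\textbf{Step 1. Independent trials.}
Call a disc $\Delta=B(z,r)$, with rational $z$ and $r\ge10\de$, \emph{good} for a hole $H$ of $\n'$ if all sites of $B(z,2r)$ lie in $H\cap\Lambda$ and $\nu_H(\Delta)\ge\cc r^{15/8}$. This condition is $\F$-measurable. For a good disc, \eqref{eq:two} gives $\E[\mu_{F(H)}(\Delta)^2\mid\F]\le Cr^{15/4}$ with an absolute constant. By the Paley--Zygmund inequality, there is an absolute $p>0$ with
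\[
\P\big(\mu_{F(H)}(\Delta)\ge\tfrac12\cc r^{15/8}\mid\F\big)\ge p .
\]
These events are conditionally independent for discs in different cells. Rank the holes of $\n'$ by the diameter of their outer loops. For any $M,N,\rho$, the following event then has probability at most $M(1-p)^N$:
\begin{quote}
$(*)$ one of the $M$ largest holes $H$ of $\n'$ has $N$ good discs in $B$, in distinct cells and of radius at least $\rho$, and yet $\mu_{F(H)}(B)<\frac12\cc\rho^{15/8}$.
\end{quote}

\noindent\textbf{Step 2. There are many trials.}
Write $U=U_n(\C_k)$. We first check that $\C_k\subset\overline U$. Otherwise a small disc $\Delta$ centred at some $w\in\C_k$ avoids $U$. The sets $\overline{O_i}$ are disjoint and are locally finite away from $\G_n$. So each component of $\Delta\setminus\G_n$ lies in a single $\overline{O_i}$. If $\Delta$ is small, all these components have $w$ in their closure, so $i$ is the same for all of them. Thus $w$ belongs to the interior of $\overline{O_i}$, which is $O_i$. This contradicts $w\in\C_k$.

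On $\mathcal N$ the set $\C_k\cap B$ is infinite. Hence the number of squares of $\G_n$ that lie in $B$ and meet $U$ tends to infinity with $n$. In each such square pick a rational $z\in U$ and a rational $r\in(d/4,d/3)$, where $d=\dist(z,\partial U)$. Koebe's theorem gives $\CR(\cdot,U)\le20r$ on $B(z,r)$, so
\[
\nu_n(\C_k)(B(z,r))\ge\pi\,20^{-1/8}\cc\, r^{15/8}>\cc\, r^{15/8}.
\]
On $\Omega_n$, by (2) and \eqref{eq:density}, this disc is good for the hole $H$ with $F(H)=F_k^\de$ once $\de$ is small.

\medskip\noindent\textbf{Step 3. Conclusion.}
Let $\theta>0$. By Theorem~\ref{thm:DLQ}, choose $M$ so that, for small $\de$, the hole $F_k^\de$ ranks among the $M$ largest except with probability $\theta$. Choose $N$ with $M(1-p)^N\le\theta$. By Step~2, choose $n$ and then $\rho$ so that, for small $\de$, the $N$ required discs exist on $\mathcal N$ except with probability $\theta$. On $\mathcal N$ we have $\mu_k^\de(B)\to0$ in probability, by Proposition~\ref{prop:meas}. Comparing with $(*)$ gives $\P(\mathcal N)\le3\theta$.
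\end{proof}

\section{Convergence of the IMF and proof of the main theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is contained in Propositions~\ref{prop:meas} and~\ref{prop:supp}.

For (ii), Proposition~\ref{prop:meas}, Fatou's lemma and \eqref{eq:pt} show that, for compact $K\subset D$,
\[
\E\sum_k\mu_k(dx)\,\mu_k(dy)\le C|x-y|^{-1/4}\,dx\,dy\qquad\text{on }K^2 .
\]
Let $\psi\in C_c^\infty(D)$ and $-1<s<-1/8$. The squared $H^s$ norm of a measure is its energy for a Bessel kernel bounded by $C|x-y|^{-2-2s}$. Therefore
\[
\E\sum_k\|\psi\mu_k\|_{H^s}^2\le C\iint_{(\supp\psi)^2}|x-y|^{-2-2s-1/4}\,dx\,dy<\infty .
\]
Given $h$, the terms with $k\ge1$ of either series, multiplied by $\psi$, are independent centred variables in the Hilbert space $H^s$. Their second moments are almost surely summable, so the series converge almost surely. Taking countably many $\psi$ and $s$ proves (ii).

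For (iii), take the coins $(\xi_k)$ independent of the whole coupling of Theorem~\ref{thm:DLQ}, and set
\[
\Phi_\de=\sum_k\xi_k\mu_k^\de,\qquad\tilde\Phi_\de=\sum_k\xi_k\,\tau^\de(F_k^\de)\,\mu_k^\de .
\]
By Lemma~\ref{lem:ES}, these are the magnetisation fields of two independent Ising models. Fix $f\in C_c(D)$ and let $K=\supp f$. Tested against $f$, each term of these sums converges in probability to the corresponding term of $\Phi$ or $\tilde\Phi$, by Proposition~\ref{prop:meas} and Theorem~\ref{thm:DLQ}(a).

Let $R^\de_N$ be the contribution of the indices $k>N$ to either $\Phi_\de(f)$ or $\tilde\Phi_\de(f)$. Averaging over the coins, the second moment of $R_N^\de$ is $\sum_{k>N}\mu_k^\de(f)^2$. If all these holes have diameter at most $r$, this sum is at most $\|f\|_\infty^2\,\Pi_\de\{(x,y)\in K^2:|x-y|\le r\}$. By \eqref{eq:diag}, for $r\ge\de$ and $t>0$,
\[
\P(|R_N^\de|>t)\le\P\Big(\sup_{k>N}\diam F_k^\de>r\Big)+Ct^{-2}r^{7/4}.
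\]
By Theorem~\ref{thm:DLQ}(b), the right side vanishes when we let $\de\to0$, then $N\to\infty$, and then $r\to0$. Together with (ii), this shows that
\[
\Phi_\de(f)\to\Phi(f)\qquad\text{and}\qquad\tilde\Phi_\de(f)\to\tilde\Phi(f)
\]
in probability, for every $f\in C_c^\infty(D)$. So the finite-dimensional distributions of $(\Phi,\tilde\Phi)$ are the limits of those of two independent discrete magnetisation fields. Hence $\Phi$ and $\tilde\Phi$ are independent IMFs.
\end{proof}

\end{document}
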